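\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Appell polynomials and free infinite divisibility]{Appell polynomials, free infinite divisibility, and a differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell (2024) proved that if $f$ is a Laguerre--P\'olya function with $f(0)=1$, then the empirical root measure of the normalized Appell polynomial $f(D/d)^dz^d$ converges to the free infinitely divisible distribution with $R$-transform $-f'/f$. We give an elementary proof which takes less than a page and uses no sums over partitions, no asymptotics of integrals, and no finite free probability. The polynomial satisfies a linear differential equation. After division by the polynomial this becomes a recursion for the moments of the roots, in which $h=1/d$ is a parameter. At $h=0$ the recursion is the definition of the $R$-transform.

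The same argument proves the rectangular version of the theorem. We also include a direct proof of Campbell's description of the domain of attraction of an Appell sequence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quick route from the Hermite polynomials to the semicircle law passes through Hermite's differential equation. Divide the roots of the $d$-th Hermite polynomial by $\sqrt d$ and let $G$ be the Cauchy transform of their empirical measure. The differential equation then says that
\[
zG-1=G^2+\frac1dG',
\]
and without the last term this is the quadratic equation of the semicircle law. Campbell \cite{Campbell} extended the semicircle limit to all real rooted \emph{Appell sequences}, whose limits are free infinitely divisible (\emph{ID}) distributions. We show that the argument just described extends with it. Specifically:
\begin{enumerate}
\item In Theorem \ref{thm:main}, we recover the main limit theorem \cite[Theorem 2.1]{Campbell} for every Laguerre--P\'olya function with $f(0)=1$. The short proof of this theorem is the purpose of the paper.
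\item In Theorem \ref{thm:domain}, we recover the companion result \cite[Theorem 2.3]{Campbell} on domains of attraction under repeated differentiation, together with its converse.
\item In Theorem \ref{thm:rect}, we recover the rectangular limit theorem \cite[Theorem 2.12]{Campbell}.
\end{enumerate}

Theorem \ref{thm:main} comes from one exact identity. Write $D=\frac{\mathrm d}{\mathrm dz}$ and $-f'(s)/f(s)=\sum_{k\ge1}r_ks^{k-1}$. The Cauchy transform of the roots of $f(D/d)^dz^d$ satisfies
\begin{equation}\label{eq:intro}
zG-1=\sum_{k\ge1}r_k\left(G+\frac Dd\right)^k1,
\end{equation}
where the operator $u\mapsto Gu+u'/d$ is applied $k$ times to the constant function $1$. Without $D/d$, this says that $-f'/f$ is the $R$-transform. Reading \eqref{eq:intro} one power of $1/z$ at a time lets us pass to the limit without estimating any error term.

The rest of this section reviews earlier proofs and the definitions we need. The theorems are stated in Section \ref{sec:main}, the method is compared with previous work in Section \ref{sec:connections}, and the proofs are in Section \ref{sec:proofs}.

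\subsection{Earlier proofs}\label{sec:earlier}

The proof in \cite{Campbell} observes that the finite free $R$-transform of $f(D/d)^dz^d$ is a truncation of $-f'/f$. The difficulty lies in passing from there to the roots. That is done in \cite[Lemmas 4.1 and 4.2]{Campbell} by means of a theorem of Arizmendi and Perales \cite[Theorem 5.4]{AP}. Their argument derives a moment-cumulant formula on the lattice of set partitions, finds its leading order in $d$, and matches the result with the free moment-cumulant formula by counting non-crossing partitions of each type. The rectangular case relies on a separate theory of cumulants, due to Cuenca \cite{Cuenca}.

Jalowy, Kabluchko, and Marynych \cite{JKM} revisited the theorem, for $f$ with finitely many zeros, in their work on exponential profiles. Arizmendi and Fujie \cite{AF} used a quantitative Laplace method to compare the finite free $R$-transform of a polynomial with negative roots to Voiculescu's $R$-transform. Campbell and Jalowy \cite{CJ} used the saddle point method to prove a much more general theorem, which allows heavy-tailed limits and some non-real zeros.

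\subsection{Notation}

For a polynomial $p$ with real roots $y_1,\dots,y_d$, the empirical root measure is $\mu_p=\frac1d\sum_i\delta_{y_i}$ and its moments are $m_j(p)=\frac1d\sum_iy_i^j$. We write $(d)_k=d(d-1)\cdots(d-k+1)$. If $F$ is a power series and $T$ is an operator which lowers degrees, then $F(T)p$ is a finite sum for each polynomial $p$. Rational functions are identified with their expansions at infinity. These are formal Laurent series in $1/z$, on which $D$ acts term by term.

\subsection{Definitions in free probability}

A general reference is \cite{MS}. Let $\mu$ be a compactly supported probability measure on $\R$ with moments $m_j$. Its Cauchy transform is $G_\mu(z)=\sum_{j\ge0}m_jz^{-j-1}$ for large $|z|$. Its $R$-transform is the function analytic near $0$ determined by
\begin{equation}\label{eq:R}
R_\mu(G_\mu(z))+\frac1{G_\mu(z)}=z.
\end{equation}
The $R$-transform determines $\mu$, and $R_{\mu\boxplus\nu}=R_\mu+R_\nu$.

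If $\mu$ is supported in $[0,\infty)$, let $\sqrt\mu$ be the symmetric measure whose image under $t\mapsto t^2$ is $\mu$, and let $\psi(w)=\sum_{j\ge1}m_jw^j$. The rectangular $R$-transform of $\sqrt\mu$ with ratio $\lambda\in(0,1]$, see \cite{BG09}, is the function analytic near $0$ determined by
\begin{equation}\label{eq:rectR}
C^\lambda_{\sqrt\mu}\big(w(1+\psi(w))(1+\lambda\psi(w))\big)=\psi(w).
\end{equation}
It linearizes the rectangular free convolution $\boxplus_\lambda$. A measure is ID for either convolution if it is an $m$-th convolution power for every $m\in\N$. The following halves of the free L\'evy--Khintchine theorems are used only to recognize our limits as ID, after convergence has been proved.

\begin{proposition}[See \cite{BV} and {\cite[Theorem 2.5]{BG07}}]\label{prop:LK}
Let $\gamma\in\R$ and let $\Sigma$ be a finite positive measure on $\R$. A probability measure with $R$-transform $\gamma+\int\frac{s+t}{1-st}\dd\Sigma(t)$ is $\boxplus$-ID. If $\Sigma$ is symmetric, a symmetric probability measure with ratio $\lambda$ rectangular $R$-transform $s\int\frac{1+t^2}{1-st^2}\dd\Sigma(t)$ is $\boxplus_\lambda$-ID.
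\end{proposition}

We also use the method of moments in the following form.

\begin{proposition}[See {\cite[Section 3.3.5]{Durrett}}]\label{prop:moments}
Let $\mu_d$ be probability measures on $\R$ and let $L>0$. Suppose that for each $j\ge1$ the $j$-th moment of $\mu_d$ converges to a number $m_j$ with $|m_j|\le L^j$. Then $\mu_d$ converges weakly to a probability measure on $[-L,L]$ with moments $m_j$.
\end{proposition}

\subsection{Background on Appell sequences and the Laguerre--P\'olya class}

The Laguerre--P\'olya functions with $f(0)=1$ are the entire functions
\begin{equation}\label{eq:f}
f(s)=e^{cs-\frac{\sigma^2}2s^2}\prod_j\left(1-\frac s{x_j}\right)e^{s/x_j},
\qquad c,\sigma\in\R,\quad x_j\in\R\setminus\{0\},\quad\sum_jx_j^{-2}<\infty,
\end{equation}
where the product may be empty, finite, or infinite. The Appell sequence of $f$ is $A_{d,f}(z)=f(D)z^d$. Near $s=0$ we have
\begin{equation}\label{eq:logder}
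-\frac{f'(s)}{f(s)}=-c+\sigma^2s+\sum_j\frac s{x_j(x_j-s)}=:\sum_{k\ge1}r_ks^{k-1}.
\end{equation}
Expanding the geometric series gives
\begin{equation}\label{eq:rk}
r_1=-c,\qquad r_k=\int t^{k-2}\dd\rho_f(t)\quad(k\ge2),\qquad\text{where }\rho_f=\sigma^2\delta_0+\sum_jx_j^{-2}\delta_{1/x_j}.
\end{equation}
The measure $\rho_f$ is finite and compactly supported.

\section{Main results}\label{sec:main}

\subsection{\texorpdfstring{$\boxplus$-infinitely}{Free infinitely} divisible limits of Appell sequences}

Following \cite{Campbell}, we normalize the Appell polynomials by setting
\[
\hat A_d(z)=f\left(\frac Dd\right)^dz^d.
\]

\begin{theorem}[Theorem 2.1 of \cite{Campbell}]\label{thm:main}
Let $f$ be as in \eqref{eq:f}. As $d\to\infty$, the measures $\mu_{\hat A_d}$ converge weakly to the $\boxplus$-ID distribution $\mu_f$ with
\begin{equation}\label{eq:limitR}
R_{\mu_f}(s)=-\frac{f'(s)}{f(s)}=\gamma+\sigma^2s+\int_\R\frac{s+t}{1-st}\,\frac{t^2}{1+t^2}\dd\nu_f(t).
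\end{equation}
Here $\nu_f=\sum_j\delta_{1/x_j}$ and $\gamma=-c-\sum_j(x_j^3+x_j)^{-1}$.
\end{theorem}

The next theorem identifies the sequences of polynomials whose high derivatives approach the Appell sequence of $f$.

\begin{theorem}\label{thm:domain}
Let $f$ be as in \eqref{eq:f}. For each $d$, let $p_d(z)=\prod_{i=1}^d(z-d\,t_{i,d})$ with $t_{i,d}\in\R$, and put $\rho_d=\sum_it_{i,d}^2\,\delta_{t_{i,d}}$. The following are equivalent as $d\to\infty$:
\begin{enumerate}
\item $m_1(p_d)\to-c$, $m_2(p_d)=O(d)$, and $\rho_d\to\rho_f$ vaguely.
\item For every $\ell\in\N$, $\frac{\ell!}{d!}D^{d-\ell}p_d\to A_{\ell,f}$ uniformly on compact sets.
\end{enumerate}
When they hold, $\rho_d\to\rho_f$ weakly.
\end{theorem}

The implication $(1)\Rightarrow(2)$ contains \cite[Theorem 2.3]{Campbell}, where the constant $c$ in $f$ is written with the opposite sign. The implication $(2)\Rightarrow(1)$, applied to $p_d=A_{d,f}$, gives \cite[Theorem 2.2]{Campbell}.

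\subsection{\texorpdfstring{$\boxplus_\lambda$-infinitely}{Rectangular infinitely} divisible limits}

For real $n>-1$ let $M_n=zD^2+(n+1)D$. Let
\begin{equation}\label{eq:g}
g(s)=e^{-\sigma^2s}\prod_j\left(1-\frac s{\alpha_j^2}\right),\qquad\sigma\in\R,\quad\alpha_j\in\R\setminus\{0\},\quad\sum_j\alpha_j^{-2}<\infty,
\end{equation}
and set
\[
\hat L_d(z)=g\left(\frac{M_n}{d(d+n)}\right)^dz^d.
\]

\begin{theorem}[Theorem 2.12 of \cite{Campbell}]\label{thm:rect}
Let $n=n(d)>-1$ satisfy\footnote{The ratio is printed as $(n+d)/d$ in that theorem and as $d/(d+n)$ elsewhere in \cite{Campbell}. Read literally, the former forces $\lambda=1$, which is included here.} $\frac d{d+n}\to\lambda\in(0,1]$. Then $\sqrt{\mu_{\hat L_d}}$ converges weakly to the $\boxplus_\lambda$-ID distribution with rectangular $R$-transform
\begin{equation}\label{eq:limitC}
-s\frac{g'(s)}{g(s)}=s\int_\R\frac{1+t^2}{1-st^2}\dd\Sigma_g(t),\qquad
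\Sigma_g=\sigma^2\delta_0+\sum_j\frac{\delta_{1/\alpha_j}+\delta_{-1/\alpha_j}}{2(1+\alpha_j^2)}.
\end{equation}
\end{theorem}

\section{Novelties, connections, and limitations}\label{sec:connections}

\subsection{Novelties}

The statements above are known. Our contribution is the proof of Theorems \ref{thm:main} and \ref{thm:rect}. The cumulant approach finds an explicit formula for the moments in degree $d$, and compares it with an explicit formula for the moments of the limit. We need neither formula, because both sequences of moments solve the same recursion, at $h=1/d$ and at $h=0$. Convergence then follows from the product rule, the implicit function theorem, and the method of moments. Infinitely many zeros of $f$ cause no extra work, and no bound on the roots of $\hat A_d$ is needed. The comparison between finite free and free cumulants that \cite{Campbell} takes as input comes out as a by-product; see Remark \ref{rem:cumulants}.

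\subsection{Relationship to earlier work}

The ingredients are classical. Equation \eqref{eq:ode} below is the differential equation for Appell polynomials of Sheffer \cite{Sheffer}; see also \cite{HR}. Dividing a differential equation by its polynomial solution is a standard way to find a limiting Cauchy transform. The works closest to ours in method are those of Bergkvist and Rullg{\aa}rd \cite{BR} and of Borcea, B{\o}gvad, and Shapiro \cite{BBS}, which treat operators of fixed finite order; the latter also expands the logarithmic derivative at infinity. Our operator generally has infinite order. This does no harm, since the $j$-th moment involves only its terms of order at most $j$.

That moments are polynomials in $1/d$ and the finite free cumulants is known from \cite{AP}, and the coefficients are described by the genus expansion of \cite{AGVP}. Related polynomial formulas, for cumulants in which a parameter $\gamma>0$ takes the place of $-d$, appear in \cite{BCG}.

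Lemma \ref{lem:real} is the easy direction of the P\'olya--Benz theorem, with the usual Hermite--Poulain argument. The idea behind our proof of Theorem \ref{thm:domain} is that rescaled reversed polynomials converge to $f$. It is found in the work of Assiotis and Najnudel \cite{AN} and Assiotis \cite{Assiotis}, and the connection is noted in \cite{Campbell}. We write these arguments out to keep the paper self-contained.

\subsection{Heavy-tailed limits}

Our proof works with moments. It therefore does not give the free stable limits or the local root asymptotics of \cite{CJ}, which go beyond Theorem \ref{thm:main}.

\section{Proofs}\label{sec:proofs}

We first check that the roots are real.

\begin{lemma}\label{lem:real}
For $f$ as in \eqref{eq:f}, the polynomials $\hat A_d$ and $A_{d,f}$ are monic of degree $d$ and real rooted.
\end{lemma}

\begin{proof}
Let $p$ be monic with real roots $y_1,\dots,y_d$. Then $p'/p=\sum_i(z-y_i)^{-1}$ is non-real for non-real $z$. So for every $a\in\R$ the polynomial $(1-aD)p$ is again monic of degree $d$ and real rooted. Such polynomials form a closed set. It remains to note that $f(s)$, and hence $f(s/d)^d$, is a coefficientwise limit of finite products of factors $1-as$ with $a\in\R$. To see this, truncate the product in \eqref{eq:f} and use $(1+bs/m)^m\to e^{bs}$ and $(1-\sigma^2s^2/2m)^m\to e^{-\sigma^2s^2/2}$.
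\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $h=1/d$, $T=hD$, $P=\hat A_d=f(T)^dz^d$, and
\[
C(s)=-s\frac{f'(s)}{f(s)}=\sum_{k\ge1}r_ks^k.
\]

\emph{Step 1: an equation for $P$.} Since $T^kz^d$ is a scalar multiple of $z^{d-k}$, we have $(hzD-1)T^kz^d=-hkT^kz^d$. By linearity, $(hzD-1)F(T)z^d=-hTF'(T)z^d$ for every power series $F$. For $F=f^d$ we have $-hsF'(s)=C(s)F(s)$, and therefore
\begin{equation}\label{eq:ode}
hzP'-P=C(T)P=\sum_{k\ge1}r_kT^kP.
\end{equation}

\emph{Step 2: division by $P$.} The Cauchy transform of $\mu_P$ is $G=hP'/P$. The product rule gives $hD(Pu)=P\cdot(G+hD)u$ for any Laurent series $u$, so $T^kP=P\cdot(G+hD)^k1$. Dividing \eqref{eq:ode} by $P$ gives
\begin{equation}\label{eq:key}
zG-1=\sum_{k\ge1}r_k(G+hD)^k1.
\end{equation}

\emph{Step 3: the recursion.} Now let $h$ be any real number, and view \eqref{eq:key} as an equation for an unknown formal series $G=z^{-1}+\sum_{i\ge1}m_iz^{-i-1}$. We have
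\begin{equation}\label{eq:drop}
(G+hD)z^{-a}=(1-ha)z^{-a-1}+\sum_{i\ge1}m_iz^{-a-i-1}.
\end{equation}
Thus each application of $G+hD$ lowers the exponent of $z$ by at least $1$, and by $i+1$ when it produces a factor $m_i$. In particular, both sides of \eqref{eq:key} contain only negative powers of $z$. For $j\ge1$, the coefficient of $z^{-j}$ on the right comes from the terms with $k\le j$ and is a polynomial in $h,m_1,\dots,m_{j-1}$. The coefficient on the left is $m_j$. By induction, \eqref{eq:key} has exactly one solution for each $h$, and it is given by $m_j=Q_j(h)$ for polynomials $Q_j$ depending only on $f$. By Step 2,
\[
m_j(\hat A_d)=Q_j(1/d)\longrightarrow Q_j(0)\qquad\text{as }d\to\infty.
\]

\emph{Step 4: the limit.} At $h=0$, equation \eqref{eq:key} is
\begin{equation}\label{eq:limit}
zG-1=C(G),
\end{equation}
or $G=w(1+C(G))$ with $w=1/z$. By the analytic implicit function theorem, this has a solution $G=w+O(w^2)$ analytic near $w=0$. By the uniqueness in Step 3, its coefficients are the $Q_j(0)$. Hence $|Q_j(0)|\le L^j$ for some $L$ and all $j\ge1$. Lemma \ref{lem:real} and Proposition \ref{prop:moments} show that $\mu_{\hat A_d}$ converges weakly to a compactly supported measure $\mu_f$ with Cauchy transform $G$. Dividing \eqref{eq:limit} by $G$ and comparing with \eqref{eq:R} gives $R_{\mu_f}=-f'/f$.

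Finally, the second equality in \eqref{eq:limitR} follows from \eqref{eq:logder} and the identity
\[
\frac{s+t}{1-st}\,\frac{t^2}{1+t^2}=\frac s{x(x-s)}+\frac1{x^3+x},\qquad t=\frac1x.
\]
So $\mu_f$ is $\boxplus$-ID, by Proposition \ref{prop:LK} with $\Sigma=\sigma^2\delta_0+\frac{t^2}{1+t^2}\nu_f$. \qed

\begin{remark}\label{rem:cumulants}
Step 3 shows that $Q_j$ is a universal polynomial in $h$ and $r_1,\dots,r_j$. For example,
\[
Q_1=r_1,\qquad Q_2=r_1^2+(1-h)r_2,\qquad Q_3=r_1^3+3(1-h)r_1r_2+(1-h)(1-2h)r_3.
\]
The $r_k$ may therefore depend on $d$, as long as each one converges. This has two consequences.
\begin{enumerate}
\item Replacing $f^d$ by $f^{\lfloor d/m\rfloor}$ multiplies every $r_k$ by $\lfloor d/m\rfloor/d\to1/m$. The proof then produces a measure with $R$-transform $R_{\mu_f}/m$. Thus Theorem \ref{thm:main} can be proved without Proposition \ref{prop:LK}.
\item Every monic polynomial of degree $d$ has the form $F(T)z^d$ with $F(0)=1$. Steps 1--3 apply to it with $C=-hsF'/F$, and $r_1,\dots,r_d$ are then its finite free cumulants. So if these converge to the coefficients of $R_\mu$, the moments converge to those of $\mu$. This is the fact for which \cite{Campbell} appeals to \cite{AP}.
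\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{thm:domain}}

Write $f(s)=\sum_ka_ks^k$ and $q_d(s)=\prod_i(1-t_{i,d}s)=\sum_ka_{k,d}s^k$. Then $p_d(z)=\sum_ka_{k,d}d^kz^{d-k}$, so for $d\ge\ell$
\[
\frac{\ell!}{d!}D^{d-\ell}p_d(z)=\sum_{k=0}^\ell\frac{d^k}{(d)_k}\,a_{k,d}\,(\ell)_kz^{\ell-k},
\qquad
A_{\ell,f}(z)=\sum_{k=0}^\ell a_k\,(\ell)_kz^{\ell-k}.
\]
Since $d^k/(d)_k\to1$, statement (2) holds exactly when $a_{k,d}\to a_k$ for every $k$.

For a power series $F$ with $F(0)=1$, the coefficients up to order $k$ of $F$ and of $-sF'/F$ are polynomial functions of one another (Newton's identities). The coefficient of $s^k$ in $-sq_d'/q_d$ is $\sum_it_{i,d}^k$, and in $-sf'/f$ it is $r_k$. By \eqref{eq:rk}, statement (2) is therefore equivalent to
\begin{equation}\label{eq:powersums}
m_1(p_d)\to-c\qquad\text{and}\qquad\int t^j\dd\rho_d(t)\to\int t^j\dd\rho_f(t)\quad\text{for all }j\ge0.
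\end{equation}
Under either (1) or \eqref{eq:powersums}, the masses $\rho_d(\R)=\sum_it_{i,d}^2=m_2(p_d)/d$ are bounded. Hence the $t_{i,d}$ are bounded, and one compact interval supports $\rho_f$ and all the $\rho_d$. For measures of bounded mass on a fixed compact interval, vague convergence on $\R$, weak convergence, and convergence of all moments are equivalent, by the Weierstrass approximation theorem. So (1) is equivalent to \eqref{eq:powersums}, and both give weak convergence. \qed

\subsection{Proof of Theorem \ref{thm:rect}}

The following takes the place of Lemma \ref{lem:real}.

\begin{lemma}\label{lem:positive}
For $n>-1$, the polynomial $\hat L_d$ is monic of degree $d$ and has all its roots in $[0,\infty)$.
\end{lemma}

\begin{proof}
The function $g$ is a coefficientwise limit of finite products of factors $1-as$ with $a\ge0$. As in Lemma \ref{lem:real}, it suffices to show that $1-aM_n$, with $a>0$, preserves the monic polynomials of degree $d$ with non-negative roots. Let $p$ be such a polynomial, with roots $y_i$. The roots $y_i'$ of $p'$ are non-negative by Rolle's theorem, and for $z\notin[0,\infty)$
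\[
\frac{M_np(z)}{p(z)}=\left(\sum_{i=1}^d\frac1{z-y_i}\right)\left(n+1+\sum_{i=1}^{d-1}\frac z{z-y_i'}\right).
\]
If $z<0$, the first factor is negative and the second is positive. If $\Im z>0$, the first factor has argument in $(-\pi,0)$. Each term $z/(z-y_i')$ then equals $1$ or has negative imaginary part, so the second factor has argument in $(-\pi,0]$. In both cases the product is not a positive real number, and by conjugation the same holds for $\Im z<0$. Hence $p-aM_np$ does not vanish outside $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Put $h=1/d$ and $\theta=d/(d+n)$. Since $M_n=D(zD+n)$, we have
\[
T:=\frac{M_n}{d(d+n)}=hD\circ(\theta z\,hD+1-\theta).
\]
Let $P=\hat L_d=g(T)^dz^d$, and now write $C(s)=-sg'(s)/g(s)=\sum_{k\ge1}r_ks^k$. Again $T^kz^d$ is a scalar multiple of $z^{d-k}$, so Step 1 gives \eqref{eq:ode}. As in Step 2, division by $P$ replaces each $hD$ by $G+hD$, and we obtain
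\begin{equation}\label{eq:keyrect}
zG-1=\sum_{k\ge1}r_kS^k1,\qquad S=(G+hD)\circ\big(\theta z(G+hD)+1-\theta\big).
\end{equation}
By \eqref{eq:drop}, the inner factor of $S$ never raises the exponent of $z$, and lowers it by $i$ when it produces a factor $m_i$. So $S$ lowers the exponent by at least $1$, and by at least $i+1$ when it produces a factor $m_i$. This is all that Step 3 requires. Hence \eqref{eq:keyrect} has a unique formal solution for all real $h$ and $\theta$, and its coefficients are polynomials in $(h,\theta)$. The moments of $\mu_{\hat L_d}$ converge to the values $m_j$ of these polynomials at $(0,\lambda)$.

Put $w=1/z$ and $\psi=zG-1=\sum_{j\ge1}m_jw^j$. At $(h,\theta)=(0,\lambda)$, equation \eqref{eq:keyrect} is
\begin{equation}\label{eq:limitrect}
\psi=C\big(w(1+\psi)(1+\lambda\psi)\big).
\end{equation}
The implicit function theorem and uniqueness show that $\psi$ converges near $w=0$. By Lemma \ref{lem:positive} and Proposition \ref{prop:moments}, $\mu_{\hat L_d}$ converges weakly to a compactly supported measure $\mu$ on $[0,\infty)$ with moments $m_j$. Hence $\sqrt{\mu_{\hat L_d}}\to\sqrt\mu$ weakly. Comparing \eqref{eq:limitrect} with \eqref{eq:rectR} gives $C^\lambda_{\sqrt\mu}=C$. Both sides of the identity in \eqref{eq:limitC} equal $\sigma^2s+\sum_js/(\alpha_j^2-s)$, so $\sqrt\mu$ is $\boxplus_\lambda$-ID by Proposition \ref{prop:LK}.
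\end{proof}

\end{document}
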